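\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Ord}{Ord}

\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
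\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Cs}{\mathcal{C}^{\infty}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Parabolic induction and group homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Hauseux's theorems on the extensions between parabolically induced mod $p$ representations of a $p$-adic reductive group.
In place of derived ordinary parts or derived categories of smooth representations, we use the first homology group of the unipotent radical, regarded as an abstract group.
Its computation comes down to the surjectivity of the difference operator on locally constant functions on $\Zp$.
The non-generic self-extensions are determined by a calculation in the affine group of the line, with no input from the representation theory of $\GL_2(\Qp)$.
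\end{abstract}

\tableofcontents

\section{Introduction}

The irreducible admissible mod $p$ representations of a $p$-adic reductive group $G$ are obtained from the supersingular representations of its Levi subgroups by means of parabolic induction (\cite{AHHV}).
The mod $p$ Langlands programme also calls for reducible representations, such as the non-split extensions between principal series of $\GL_2(\Qp)$.
One therefore wants to know which extensions between induced representations are themselves induced, and how many others there are.

Hauseux answered this question in \cite{Hau18}, after Emerton had treated $\GL_2$ (\cite{Em2}) and he himself had treated the principal series of split groups (\cite{Hau16,Hau17}).
The purpose of this article is to derive his answer from the Bruhat decomposition and textbook group homology.

\subsection*{Statement of the results}

Let $F/\Qp$ be a finite extension, $G$ the group of points of a connected reductive $F$-group, $S$ a maximal split torus, $B \supseteq S$ a minimal parabolic subgroup and $\Delta$ the set of simple roots.
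Let $\Delta^1$ be the set of $\alpha \in \Delta$ whose root subgroup $U_\alpha$ has dimension $1$ over $F$.
Representations are smooth, with coefficients in a commutative ring $A$ in which $p$ is nilpotent.
The letter $k$ denotes a finite field of characteristic $p$, and $\omega : \Qp^\times \to A^\times$ is the character induced by $t \mapsto t|t|_p \in \Zp^\times$.

Throughout, $P=LN$ and $P'=L'N'$ are standard parabolic subgroups.
Let $\Delta_L$ be the set of simple roots of $L$, let $\Delta_L^\perp$ be the set of simple roots orthogonal to $\Delta_L$, and put $\Delta_L^{\perp,1} \coloneqq \Delta_L^\perp \cap \Delta^1$.
If $\alpha \in \Delta_L^{\perp,1}$, then the reflection $s_\alpha$ normalises $L$ and $\alpha$ extends uniquely to an algebraic character of $L$.
For $F=\Qp$ and a representation $\sigma$ of $L$, we put
\begin{equation*}
\sigma(\alpha) \coloneqq \sigma^{s_\alpha} \otimes (\omega \circ \alpha).
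\end{equation*}
Since $s_\alpha(\alpha)=-\alpha$, we have $\sigma(\alpha)(\alpha) \cong \sigma$.
Left and right cuspidality are recalled at the end of the introduction; supersingular representations have both properties.

\begin{theo} \label{theo:Qp}
Suppose $F=\Qp$, and let $\sigma$ and $\sigma'$ be representations of $L$ and $L'$.
\begin{enumerate}
\item Suppose that $P'=P$, that $\sigma$ and $\sigma'$ are irreducible, and that $\sigma$ is right cuspidal or $\sigma'$ is left cuspidal.
If $\sigma' \not\cong \sigma(\alpha)$ for every $\alpha \in \Delta_L^{\perp,1}$, then induction gives
\begin{equation*}
\Ext^1_L(\sigma',\sigma) \iso \Ext^1_G(\Ind_P^G \sigma',\Ind_P^G \sigma).
\end{equation*}
\item If $P' \subsetneq P$ and $\sigma$ is right cuspidal, then induction gives
\begin{equation*}
\Ext^1_L(\Ind_{L \cap P'}^L \sigma',\sigma) \iso \Ext^1_G(\Ind_{P'}^G \sigma',\Ind_P^G \sigma).
\end{equation*}
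\item If $P \subsetneq P'$ and $\sigma'$ is left cuspidal, then induction gives
\begin{equation*}
\Ext^1_{L'}(\sigma',\Ind_{L' \cap P}^{L'} \sigma) \iso \Ext^1_G(\Ind_{P'}^G \sigma',\Ind_P^G \sigma).
\end{equation*}
\end{enumerate}
\end{theo}

\begin{theo} \label{theo:F}
Suppose $F \neq \Qp$.
For any two representations $\sigma,\sigma'$ of $L$, induction gives
\begin{equation*}
\Ext^1_L(\sigma',\sigma) \iso \Ext^1_G(\Ind_P^G \sigma',\Ind_P^G \sigma).
\end{equation*}
\end{theo}

\begin{theo} \label{theo:split}
Suppose that $F=\Qp$ and that $G$ is split with connected centre.
Let $\sigma,\sigma'$ be supersingular representations of $L$ over $k$, and consider the injection
\begin{equation*}
i : \Ext^1_L(\sigma',\sigma) \hookrightarrow \Ext^1_G(\Ind_P^G \sigma',\Ind_P^G \sigma)
\end{equation*}
given by induction.
\begin{enumerate}
\item If $\sigma' \cong \sigma(\alpha) \not\cong \sigma$ for some $\alpha \in \Delta_L^\perp$, then the source of $i$ is zero and its target has dimension $1$.
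\item The map $i$ is bijective if $\sigma' \not\cong \sigma(\alpha)$ for every $\alpha \in \Delta_L^\perp$, and also if $\sigma' \cong \sigma$ and $p \neq 2$.
\item If $p=2$, the cokernel of $i$ has dimension $\card\{\alpha \in \Delta_L^\perp \mid \sigma' \cong \sigma^{s_\alpha}\}$.
\end{enumerate}
\end{theo}

These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{Hau18}, as well as their more precise forms, Theorems 5.2.2, 5.2.4 and 5.2.7.
There are two differences of convention.
Hauseux induces from $P^-$ and twists by $\omega^{-1} \circ \alpha$, which amounts to replacing $B$ by its opposite.
He also takes extensions among admissible or locally admissible representations, whereas we take them among all smooth ones; the statements carry over to his categories (see §~\ref{ssec:ladm}).

The next result is conditional in \cite{Hau18} and was proved over a field by Heyer (\cite{Hey24}).
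It follows from the same computation.

\begin{prop} \label{prop:nonnested}
Suppose that neither of $P,P'$ contains the other.
If $\sigma$ is a right cuspidal representation of $L$ and $\sigma'$ is a left cuspidal representation of $L'$, then
\begin{equation*}
\Ext^1_G(\Ind_{P'}^G \sigma',\Ind_P^G \sigma)=0.
\end{equation*}
\end{prop}

We do not revisit the complements in \cite{Hau18} on higher ordinary parts and on Banach representations.

\subsection*{Earlier proofs and strategy}

The proof in \cite{Hau18} rests on Emerton's derived ordinary parts (\cite{Em1,Em2}).
One has to follow the Hecke action on the cohomology of compact open subgroups of $N$, in all degrees, through two Bruhat filtrations.
Theorem \ref{theo:Qp} (iii) further requires deriving the Jacquet functor in a pro-category.
Theorem \ref{theo:split} is reduced, by way of $z$-extensions, to results of \cite{Hau17} on $\Ext^1$ and $\Ext^2$ between principal series, which are in turn reduced to $\GL_2(\Qp)$.

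Heyer found a more conceptual route.
He constructed a left adjoint of parabolic induction on unbounded derived categories (\cite{Hey23}), proved a geometrical lemma for it, and deduced results on $\Ext^n$ for $n \leq [F:\Qp]$ (\cite{Hey24}).
This uses Brown representability, dualising complexes and a series of compatibilities between adjoint functors.
The two theories are related by the second adjointness theorem of \cite{HMS}.

Our approach is to forget the topology of $N$.
The extensions which are not induced are then controlled by the ordinary homology group $\Hh_1(N,\Ind_P^G \sigma')$, on which $L$ acts with no need for Hecke operators.
The gain is that $N$ now has subgroups $\Z$ and $\Z^2$ whose homology can be read off, and which are subnormal because $N$ is nilpotent.
The proof consists of three calculations.
\begin{itemize}
\item A Bruhat cell on which the orbits of $N$ have dimension at least $2$ over $\Qp$ contributes nothing, because $\Hh_0$ and $\Hh_1$ already vanish for a subgroup $\Z^2$.
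This gives Theorem \ref{theo:F}.
\item The contribution of one-dimensional orbits is given by $\Hh_1(\Qp,\Cc(\Qp,A))$, which is free of rank one, with dilations acting through $\omega$.
This gives Theorem \ref{theo:Qp} and Theorem \ref{theo:split} for $\sigma' \not\cong \sigma$.
\item When $\sigma' \cong \sigma$ and $p$ is odd, the remaining candidates for extensions are ruled out by the fact that the dilations by $p$ and $1+p$ commute.
\end{itemize}

Several ingredients are borrowed, although we include their proofs.
The cell-by-cell analysis, with each cell induced in two stages, is that of the geometrical lemma of Bernstein--Zelevinsky (\cite{BZ77}) and Casselman.
It underlies \cite{Hau18} and \cite{Hey24} too, and both use subnormal series of $N$.
The shape of the formulas in §~\ref{ssec:cells}, the analogue of the sequence \eqref{five} and the use of central characters in §~\ref{ssec:split} come from \cite[§§~4.2, 4.3, 5.1]{Hau18}.
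Over a field, Lemma \ref{lemm:smooth} is in \cite{Hey21}, and Lemma \ref{lemm:ind} uses the equivariant sheaf argument of \cite[2.23]{BZ76}.

\subsection*{Notation and conventions}

We fix $r \geq 1$ with $p^rA=0$.
We use the same letter for an algebraic group and its group of points, and for an element of the Weyl group $W$ and a chosen representative.
We write $U$ for the unipotent radical of $B$, and a superscript $-$ denotes opposite subgroups.
The conjugate $\tau^w$ of a representation $\tau$ is defined by $\tau^w(g)=\tau(wgw^{-1})$.
We write $\Cs$ for locally constant functions and $\Cc$ for those with compact support.
Groups act on spaces of functions by right translation.

An \emph{$H$-module} is an $A[H]$-module with no continuity condition.
The notation $\Hh_i(H,V)$ always refers to the homology of the \emph{abstract} group $H$, and $V_H=\Hh_0(H,V)$.

Call a representation of $L$ \emph{properly induced} if it is parabolically induced from a representation of the Levi quotient of a proper parabolic subgroup $Q \subset L$.
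Following \cite[Definition 6.3]{AHV}, a representation $\sigma$ of $L$ is \emph{right cuspidal} if it receives no non-zero map from a properly induced representation.
It is \emph{left cuspidal} if it has no non-zero map to one, that is, if its coinvariants under the unipotent radical of every such $Q$ vanish.
Supersingular representations over $k$ are admissible and absolutely irreducible by definition, so their endomorphisms are scalars and they have a central character.

We quote two facts, whose only role is to translate hypotheses.
\begin{itemize}
\item Supersingular representations are left and right cuspidal.
Over $\Fpbar$ this is \cite[Theorem 5]{AHHV} with \cite[Corollary 6.9]{AHV}.
It descends to $k$ because induction commutes with extension of scalars.
\item On admissible representations over $k$, the right adjoint of $\Ind_Q^L$ preserves admissibility and equals $\Ord_{Q^-}$ (\cite[Theorem 4.11, Corollary 4.13]{AHV}).
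Thus right cuspidality has the same meaning here as in \cite{Hau18}.
Moreover a supercuspidal $\sigma$ over $k$ is right cuspidal: otherwise some $\Ord_{Q^-}\sigma$ would have an irreducible subrepresentation $\rho$, and $\sigma$ would be a quotient of $\Ind_Q^L \rho$.
\end{itemize}

\numberwithin{theo}{subsection}

\section{Group homology of smooth representations}

This section does not involve reductive groups.
In §~\ref{ssec:nilp} we collect what we need from group homology.
In §~\ref{ssec:smooth} we check that forgetting the topology does not lead outside smooth representations.
In §~\ref{ssec:functions} we make the basic calculation.

\subsection{Nilpotent groups} \label{ssec:nilp}

Let $N$ be a group, $I_N \subset A[N]$ the augmentation ideal and $V$ an $N$-module.
Then $\Hh_1(N,V)$ is the kernel of the product map $I_N \otimes_{A[N]} V \to V$.
We write $[n|v] \coloneqq (n-1) \otimes v$, so that
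\begin{equation} \label{symbol}
[nm|v]=[n|mv]+[m|v].
\end{equation}
In particular $n \mapsto [n|v]$ is a homomorphism on the stabiliser of $v$.
If $N$ is normal in a group $H$ acting on $V$, then $H$ acts by $h[n|v]=[hnh^{-1}|hv]$, and its action on $\Hh_1(N,V)$ factors through $H/N$.
If $N$ is infinite cyclic with generator $u$, then $v \mapsto [u|v]$ identifies $\ker(u-1)$ with $\Hh_1(N,V)$.

For a normal subgroup $K \subseteq N$ there is a natural exact sequence (\cite[VII.6.4]{Bro})
\begin{equation} \label{HS}
\Hh_2(N/K,V_K) \to \Hh_1(K,V)_N \to \Hh_1(N,V) \to \Hh_1(N/K,V_K) \to 0.
\end{equation}

\begin{lemm} \label{lemm:nilp}
Let $K$ be a subgroup of a nilpotent group $N$ and $V$ an $N$-module with $V_K=0$.
Then $V_N=0$ and $\Hh_1(K,V) \to \Hh_1(N,V)$ is surjective.
If $K$ is normal, then $\Hh_1(K,V)_N \iso \Hh_1(N,V)$.
\end{lemm}

\begin{proof}
For normal $K$ this is \eqref{HS}.
In general, apply the normal case along the chain of successive normalisers of $K$, which reaches $N$ in finitely many steps.
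\end{proof}

\begin{lemm} \label{lemm:acyclic}
If $N$ is a unipotent group over $F$ acting trivially on an $A$-module $M$, then $\Hh_i(N,M)=0$ for $i>0$.
\end{lemm}

\begin{proof}
By the Hochschild--Serre spectral sequence we may suppose that $N$ is a vector space.
Then $\Hh_i(N,\Z)=\bigwedge^i_\Z N$ (\cite[V.6.4]{Bro}) is a $\Q$-vector space for $i>0$.
As $p^rM=0$, the universal coefficient theorem concludes.
\end{proof}

\subsection{Smoothness and compact induction} \label{ssec:smooth}

Let $H$ be a second countable $p$-adic Lie group.

\begin{lemm} \label{lemm:smooth}
In an exact sequence $0 \to V \to E \to V' \to 0$ of $H$-modules, if $V$ and $V'$ are smooth then so is $E$.
Hence $\Ext^1_H(V',V)=\Ext^1_{A[H]}(V',V)$.
\end{lemm}

\begin{proof}
Let $e \in E$.
Using coordinates of the second kind, it suffices to show that in every closed subgroup $\Gamma \cong \Zp$ of $H$ the stabiliser of $e$ is open.
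We may suppose that $\Gamma$ fixes the image of $e$ in $V'$.
Let $\gamma$ be a topological generator of $\Gamma$, and let $\Gamma_1 \subseteq \Gamma$ be an open subgroup fixing $(\gamma-1)e \in V$.
For $g \in \Gamma_1$ we have
\begin{equation*}
(\gamma-1)(g-1)e=(g-1)(\gamma-1)e=0.
\end{equation*}
So the smooth vector $(g-1)e \in V$ is fixed by $\Gamma$.
Therefore $g \mapsto (g-1)e$ is a homomorphism $\Gamma_1 \to V$, and it kills the open subgroup of $p^r$-th powers.
\end{proof}

\begin{lemm} \label{lemm:ind}
Let $K \subseteq R \subseteq H$ be closed subgroups with $K$ normal in $H$, and let $V$ be a representation of $R$.
For $i=0,1$, the $R$-module $\Hh_i(K,V)$ is smooth and there is a natural $H$-equivariant isomorphism
\begin{equation*}
\Hh_i(K,\cind_R^H V) \iso \cind_R^H \Hh_i(K,V).
\end{equation*}
\end{lemm}

\begin{proof}
Smoothness is clear for $i=0$.
For $i=1$, let $n \in K$ and $v \in V$.
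The $p^r$-th powers of the elements of $K$ fixing $v$ form a neighbourhood of $1$ in $K$, and $[m|v]=0$ for any such power $m$.
If $g \in R$ is close enough to $1$, then $gv=v$ and $gng^{-1}=nm$ with $m$ in this neighbourhood.
Hence $g[n|v]=[n|v]$ by \eqref{symbol}.

Put $\Pi \coloneqq \cind_R^H V$ and $M \coloneqq \Hh_i(K,\Pi)$, which is a smooth $H$-module by the above.
Since $K$ acts trivially on $X \coloneqq R \backslash H$, multiplication by $\Cc(X,A)$ on $\Pi$ commutes with $K$.
So $M$ is a $\Cc(X,A)$-module, and each of its elements is fixed by $\one_C$ for some compact open $C \subseteq X$.
Such a module is the module of compactly supported sections of a sheaf on $X$, with stalks $\varinjlim_{C \ni x} \one_C M$.
In particular, a morphism between two such modules is bijective as soon as it is bijective on stalks.

The stalk of $\Pi$ at the base point is $V$, through evaluation at $1$.
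Homology commutes with direct summands and filtered colimits, so the induced $R$-equivariant map $\mathrm{ev} : M \to \Hh_i(K,V)$ identifies $\Hh_i(K,V)$ with the stalk of $M$ at that point.
Now send $m \in M$ to the function $h \mapsto \mathrm{ev}(hm)$.
This function is smooth because $m$ is, and it is supported over $C$ if $\one_Cm=m$.
We obtain a map $M \to \cind_R^H \Hh_i(K,V)$ commuting with $H$ and with $\Cc(X,A)$.
It is bijective on the stalk at the base point, hence on all stalks by equivariance.
\end{proof}

\subsection{Functions on a unipotent group} \label{ssec:functions}

We write the additive group $\Qp$ multiplicatively as $\{u_b \mid b \in \Qp\}$, so that $(u_bf)(x)=f(x+b)$.

\begin{lemm} \label{lemm:functions}
Let $M$ be an $A$-module.
\begin{enumerate}
\item Let $N$ be a unipotent group of dimension $d$ over $\Qp$.
Then $\Hh_0(N,\Cc(N,M))=0$ if $d \geq 1$, and $\Hh_1(N,\Cc(N,M))=0$ if $d \geq 2$.
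\item The map $m \mapsto [u_1|\one_{\Zp}m]$ is an isomorphism $M \iso \Hh_1(\Qp,\Cc(\Qp,M))$, and
\begin{equation} \label{dilation}
[u_t|\one_{t\Zp}m]=\omega(t)[u_1|\one_{\Zp}m] \qquad (t \in \Qp^\times).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
The sequence
\begin{equation} \label{difference}
0 \to M \to \Cs(\Zp,M) \xrightarrow{\ u_1-1\ } \Cs(\Zp,M) \to 0
\end{equation}
is exact.
Indeed the kernel consists of the constants, because $\Z$ is dense in $\Zp$.
If $f$ has period $p^n$, then $x \mapsto \sum_{0 \leq j<x} f(j)$ has period $p^{n+r}$ on the non-negative integers, and so defines a preimage of $f$.

We prove (i).
Let $e \coloneqq \min(d,2) \geq 1$.
A non-zero nilpotent Lie algebra has non-zero centre, so the Lie algebra of $N$ has an abelian subalgebra of dimension $e$.
Exponentiating a lattice in it, we get a closed subgroup $\Zp^e \subseteq N$.
A continuous section of $N \to N/\Zp^e$ identifies the $\Zp^e$-module $V \coloneqq \Cc(N,M)$ with $\Cs(\Zp^e,M')$, where $M' \coloneqq \Cc(N/\Zp^e,M)$.
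By \eqref{difference} in the first variable, $V_\Z=0$, whence $V_N=0$.
If $e=2$, then also $\Hh_1(\Z,V)=\Cs(\Zp,M')$, whose coinvariants under the second copy of $\Z$ vanish by \eqref{difference} again.
Lemma \ref{lemm:nilp} gives first $\Hh_1(\Z^2,V)=0$ and then $\Hh_1(N,V)=0$.

We prove (ii).
Let $V \coloneqq \Cc(\Qp,M)$.
Applying \eqref{difference} on each coset of $\Zp$, we find $V_\Z=0$ and $\Hh_1(\Z,V)=\bigoplus_{\Qp/\Zp} M$.
The group $\Qp$ permutes the summands by translation, so the coinvariants are $M$, and the first assertion follows from Lemma \ref{lemm:nilp}.

Let $c(t)$ be the left-hand side of \eqref{dilation}.
The map $b \mapsto [u_b|\one_{t\Zp}m]$ is additive on $t\Zp$ and its target is killed by $p^r$, so it is $\Zp$-linear.
Thus $c(at)=a\,c(t)$ for $a \in \Zp^\times$.
Finally, from $u_{pt}-1=(u_t-1)\sum_{j=0}^{p-1}u_t^j$ we get
\begin{equation*}
c(pt)=\Bigl[u_t \Bigm| \sum_{j=0}^{p-1} u_t^j \one_{pt\Zp}m\Bigr]=c(t). \qedhere
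\end{equation*}
\end{proof}

\section{Homology of parabolically induced representations}

Let $\tau$ be a representation of $L'$ and put $\pi \coloneqq \Ind_{P'}^G \tau$.
We recall the Bruhat filtration of $\pi$ in §~\ref{ssec:Bruhat}.
In §~\ref{ssec:cells} we compute $\Hh_0(N,-)$ and $\Hh_1(N,-)$ on its graded pieces, and then on $\pi$ itself when $P'=P$.

\subsection{The Bruhat filtration} \label{ssec:Bruhat}

The structure theory used here is standard (\cite[§§~3--5]{BT}).
We have $G=\bigsqcup_w P'wP$, where $w$ runs over the elements of $W$ of minimal length in $W_{L'}wW_L$.
These cells can be ordered so that the unions of initial segments are open.
For each $w$, put
\begin{gather*}
R_w \coloneqq P \cap w^{-1}P'w, \qquad Q_w \coloneqq L \cap w^{-1}P'w, \\
K_w \coloneqq N \cap w^{-1}P'w, \qquad N_w \coloneqq N \cap w^{-1}N'^-w.
\end{gather*}
The group $Q_w$ is a parabolic subgroup of $L$ with unipotent radical $L \cap w^{-1}N'w$.
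We have $R_w=Q_w \ltimes K_w$, and the product $K_w \times N_w \to N$ is a homeomorphism.

By minimality, $w$ keeps the positive roots of $L$ positive, and $w^{-1}$ keeps those of $L'$ positive.
So a positive root made negative by $w$ is a root neither of $L$ nor of $w^{-1}L'w$, and
\begin{equation*}
N_w=U \cap w^{-1}U^-w.
\end{equation*}
Hence $N_w \neq 1$ if $w \neq 1$.
Moreover $N_w$ has dimension $1$ over $\Qp$ exactly when $F=\Qp$ and $w=s_\alpha$ with $\alpha \in \Delta^1 \setminus (\Delta_L \cup \Delta_{L'})$.

Filtering by supports (\cite[1.8]{BZ76}) gives a finite filtration of $\pi$ by $P$-subrepresentations, with graded pieces
\begin{equation*}
\pi_w \coloneqq \cind_{P'}^{P'wP} \tau \cong \cind_{R_w}^P \tau^w \cong \cind_{Q_wN}^P V_w, \qquad V_w \coloneqq \cind_{R_w}^{Q_wN} \tau^w.
\end{equation*}
The first isomorphism sends $f$ to $g \mapsto f(wg)$.
Restriction of functions identifies the $N_w$-module $V_w$ with $\Cc(N_w,\tau)$.

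\subsection{Computations in degrees 0 and 1} \label{ssec:cells}

\begin{prop} \label{prop:cells}
\begin{enumerate}
\item For $i=0,1$ we have $\Hh_i(N,\pi_1) \cong \Ind_{L \cap P'}^L \Hh_i(L' \cap N,\tau)$.
\item If $w \neq 1$, then $\Hh_0(N,\pi_w)=0$.
If $\dim_{\Qp} N_w \geq 2$, then also $\Hh_1(N,\pi_w)=0$.
\item If $\dim_{\Qp} N_w=1$, so that $F=\Qp$ and $w=s_\alpha$, then $\alpha$ extends to an algebraic character of $Q_w$ and
\begin{equation*}
\Hh_1(N,\pi_w) \cong \Ind_{Q_w}^L \bigl( (\tau_{L' \cap wNw^{-1}})^w \otimes (\omega \circ \alpha) \bigr).
\end{equation*}
\end{enumerate}
In (i) and (iii), the unipotent radical of $Q_w$ acts trivially on the inducing representation.
\end{prop}

\begin{proof}
By Lemma \ref{lemm:ind}, we have $\Hh_i(N,\pi_w) \cong \Ind_{Q_w}^L \Hh_i(N,V_w)$ for $i=0,1$.
It remains to compute $\Hh_i(N,V_w)$.

For (i), we have $V_1=\tau$, on which $N \cap N'$ acts trivially.
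By Lemma \ref{lemm:acyclic} and \eqref{HS}, we may replace $N$ by $N/(N \cap N') \cong L' \cap N$.
The group $L \cap N'$ acts trivially on this quotient and on $\tau$.

For (ii), Lemma \ref{lemm:functions} (i) gives the vanishing for the subgroup $N_w$, and Lemma \ref{lemm:nilp} transfers it to $N$.

For (iii), we have $N_w=U_\alpha$, and $K \coloneqq K_w$ is the intersection of $N$ with the unipotent radical of the standard parabolic subgroup attached to $\{\alpha\}$.
So $K$ is normal in $N$, hence in $Q_wN$.
The group $Q_w$ acts on $N/K \cong U_\alpha \cong \Qp$ through an algebraic character extending $\alpha$.
Put $M_i \coloneqq \Hh_i(K,\tau^w)$.
A second use of Lemma \ref{lemm:ind} gives
\begin{equation*}
\Hh_i(K,V_w) \cong \Cc(\Qp,M_i) \qquad (i=0,1),
\end{equation*}
where $N/K$ acts by translation and $q \in Q_w$ acts by $(qf)(x)=q \cdot f(\alpha(q)^{-1}x)$.
By Lemma \ref{lemm:functions} (i), the term $\Hh_1(K,V_w)_N$ of \eqref{HS} vanishes.
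Lemma \ref{lemm:functions} (ii) then gives
\begin{equation*}
\Hh_1(N,V_w) \cong \Hh_1(\Qp,\Cc(\Qp,M_0)) \cong M_0 \otimes (\omega \circ \alpha),
\end{equation*}
the twist coming from $q[u_1|\one_{\Zp}m]=[u_{\alpha(q)}|\one_{\alpha(q)\Zp}\,qm]$ and \eqref{dilation}.
The image of $wKw^{-1}=P' \cap wNw^{-1}$ in $L'$ is $L' \cap wNw^{-1}$, which identifies $M_0$.
Finally, $L \cap w^{-1}N'w$ acts trivially on $\tau^w$ and, being unipotent, is killed by $\alpha$.
\end{proof}

For the rest of this section we take $P'=P$.
For $\alpha \in \Delta^1 \setminus \Delta_L$, write $\pi_\alpha \coloneqq \pi_{s_\alpha}$ and $Q_\alpha \coloneqq Q_{s_\alpha}$, and let $N_{Q_\alpha}=L \cap s_\alpha Ns_\alpha^{-1}$ be the unipotent radical of $Q_\alpha$.
For $\beta \in \Delta_L$, the root $s_\alpha(-\beta)=-\beta+\langle \beta,\alpha^\vee \rangle \alpha$ is negative, so it is a root of $P$ only if $\langle \beta,\alpha^\vee \rangle=0$.
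Thus $Q_\alpha=L$ if and only if $\alpha \in \Delta_L^\perp$.

Let $Y$ be the union of $P$ and the cells $Ps_\alpha P$ for $\alpha \in \Delta^1 \setminus \Delta_L$.
It is closed, since the closure of $Ps_\alpha P$ is $P \cup Ps_\alpha P$.
Let $\pib$ be the quotient of $\pi$ obtained by restricting functions to $Y$.
Evaluation at $1$ gives an exact sequence of representations of $P$
\begin{equation} \label{pibar}
0 \to \bigoplus_{\alpha \in \Delta^1 \setminus \Delta_L} \pi_\alpha \to \pib \to \tau \to 0.
\end{equation}

\begin{theo} \label{theo:H1}
The kernel of $\pi \to \pib$ has no $N$-homology in degrees $0$ and $1$.
Evaluation at $1$ induces $\pi_N \cong \pib_N \cong \tau$.
The $L$-module $\Hh_1(N,\pi) \cong \Hh_1(N,\pib)$ is zero if $F \neq \Qp$.
If $F=\Qp$, it is
\begin{equation*}
\bigoplus_{\alpha \in \Delta^1 \setminus \Delta_L} \Hh_1(N,\pi_\alpha) \cong \bigoplus_{\alpha \in \Delta^1 \setminus \Delta_L} \Ind_{Q_\alpha}^L \bigl( (\tau_{N_{Q_\alpha}})^{s_\alpha} \otimes (\omega \circ \alpha) \bigr),
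\end{equation*}
and the summand indexed by $\alpha \in \Delta_L^{\perp,1}$ is $\tau(\alpha)$.
\end{theo}

\begin{proof}
The kernel is filtered by representations $\pi_w$ with $\dim_{\Qp} N_w \geq 2$, so the first assertion follows from Proposition \ref{prop:cells} (ii).
Thus $\pi$ and $\pib$ have the same $\Hh_0$ and $\Hh_1$.
In the long exact sequence attached to \eqref{pibar}, the terms $\Hh_1(N,\tau)$ and $\Hh_2(N,\tau)$ vanish by Lemma \ref{lemm:acyclic}, and the terms $\Hh_0(N,\pi_\alpha)$ and $\Hh_1(N,\pi_\alpha)$ are given by Proposition \ref{prop:cells}.
\end{proof}

\section{Consequences for extensions}

We relate extensions to homology in §~\ref{ssec:sequence}.
The results valid for every $G$ follow in §~\ref{ssec:general}, and Theorem \ref{theo:split} is proved in §~\ref{ssec:split}.
In §~\ref{ssec:ladm} we pass to admissible and locally admissible representations.

\subsection{An exact sequence} \label{ssec:sequence}

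Let $V$ be a representation of $P$ and $\sigma$ a representation of $L$.
As $A[P]$ is free over $A[N]$, we have $\Tor_j^{A[P]}(A[L],V)=\Hh_j(N,V)$.
The change of rings spectral sequence (\cite[XVI.5]{CE}) therefore reads $\Ext^i_{A[L]}(\Hh_j(N,V),\sigma) \Rightarrow \Ext^{i+j}_{A[P]}(V,\sigma)$.
By Lemma \ref{lemm:smooth}, its exact sequence of low degree terms is
\begin{equation} \label{five}
0 \to \Ext^1_L(V_N,\sigma) \to \Ext^1_P(V,\sigma) \xrightarrow{\ \partial\ } \Hom_L(\Hh_1(N,V),\sigma) \to \Ext^2_{A[L]}(V_N,\sigma).
\end{equation}
It is natural in $V$.
The first map is pull-back along $V \to V_N$.
Up to a sign, which we normalise to be $+1$, the map $\partial$ sends an extension $E$ to its connecting homomorphism $\Hh_1(N,V) \to \Hh_0(N,\sigma)=\sigma$.
In particular, if $n \in N$ fixes $v \in V$ and $\tilde{v} \in E$ lifts $v$, then
\begin{equation} \label{connecting}
\partial(E)([n|v])=(n-1)\tilde{v}.
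\end{equation}

Restriction to $P$ and $\Ind_P^G$ are exact adjoint functors.
So for any representation $\pi$ of $G$, push-out along $\Ind_P^G \sigma \to \sigma$ gives
\begin{equation} \label{Shapiro}
\Ext^1_G(\pi,\Ind_P^G \sigma) \iso \Ext^1_P(\pi,\sigma).
\end{equation}

Now let $\pi=\Ind_P^G \tau$.
By Theorem \ref{theo:H1} and \eqref{five}, both $\Hom_P(-,\sigma)$ and $\Ext^1_P(-,\sigma)$ vanish on the kernel of $\pi \to \pib$.
Hence $\Ext^1_P(\pi,\sigma)=\Ext^1_P(\pib,\sigma)$, and \eqref{five} for $V=\pib$ becomes
\begin{multline} \label{main}
0 \to \Ext^1_L(\tau,\sigma) \to \Ext^1_G(\Ind_P^G \tau,\Ind_P^G \sigma) \\
\xrightarrow{\ \partial\ } \Hom_L(\Hh_1(N,\pib),\sigma) \to \Ext^2_{A[L]}(\tau,\sigma).
\end{multline}
The first map is the one given by $\Ind_P^G$, since evaluation at $1$ is a natural transformation.

Suppose that $F=\Qp$, and that $\sigma$ is right cuspidal or $\tau$ is left cuspidal.
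A summand of $\Hh_1(N,\pib)$ with $\alpha \notin \Delta_L^\perp$ is properly induced, and it is zero if $\tau$ is left cuspidal.
In either case it has no non-zero map to $\sigma$, so that
\begin{equation} \label{cusp}
\Hom_L(\Hh_1(N,\pib),\sigma)=\bigoplus_{\alpha \in \Delta_L^{\perp,1}} \Hom_L(\tau(\alpha),\sigma).
\end{equation}

\subsection{Arbitrary reductive groups} \label{ssec:general}

\begin{proof}[Proof of Theorem \ref{theo:Qp}]
In each case we check that \eqref{cusp} applies and is zero, and conclude by \eqref{main}.
The operation $\tau \mapsto \tau(\alpha)$ is the composite of an algebraic automorphism of $L$ and a twist by a character.
It therefore preserves properly induced representations and left cuspidality.

For (i), take $\tau=\sigma'$.
The representations $\sigma'(\alpha)$ and $\sigma$ are irreducible and non-isomorphic.

For (ii), take $\tau=\Ind_{L \cap P'}^L \sigma'$, so that $\Ind_P^G \tau=\Ind_{P'}^G \sigma'$.
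Each $\tau(\alpha)$ is properly induced and $\sigma$ is right cuspidal.

For (iii), replace $(P,\tau,\sigma)$ by $(P',\sigma',\Ind_{L' \cap P}^{L'} \sigma)$.
Each $\sigma'(\alpha)$ is left cuspidal and $\Ind_{L' \cap P}^{L'} \sigma$ is properly induced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:F}]
Take $\tau=\sigma'$ in \eqref{main}: we have $\Hh_1(N,\pib)=0$ by Theorem \ref{theo:H1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonnested}]
Let $\pi=\Ind_{P'}^G \sigma'$.
By \eqref{Shapiro} it suffices to show that $\Ext^1_P(\pi_w,\sigma)=0$ for each $w$.
We use \eqref{five} and Proposition \ref{prop:cells}.
We have $(\pi_w)_N=0$ for $w \neq 1$.
This also holds for $w=1$, because $L' \cap P$ is proper in $L'$ and $\sigma'$ is left cuspidal.
Next, $\Hh_1(N,\pi_w)$ vanishes unless $w=1$ or $w=s_\alpha$ with $\alpha \notin \Delta_L \cup \Delta_{L'}$, and then it is parabolically induced from $Q_w$.
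Choose $\beta \in \Delta_L \setminus \Delta_{L'}$.
For these $w$, the root $w(-\beta)$ is negative and involves $\beta$, so it is not a root of $P'$.
Hence $Q_w \neq L$, and $\Hom_L(\Hh_1(N,\pi_w),\sigma)=0$ because $\sigma$ is right cuspidal.
\end{proof}

\subsection{Split groups with connected centre} \label{ssec:split}

In this subsection $F=\Qp$, $A=k$, and $G$ is split with connected centre.
Thus $\Delta^1=\Delta$, and there are cocharacters $\lambda_\alpha$ of $S$ with $\langle \beta,\lambda_\alpha \rangle=\delta_{\alpha\beta}$ for $\alpha,\beta \in \Delta$.
Let $\tau$ be a representation of $L$ with a central character $\zeta$.
For $\alpha \in \Delta_L^\perp$, both $\lambda_\alpha$ and $\alpha^\vee$ take values in the centre of $L$, and we put
\begin{equation*}
\theta_\alpha \coloneqq \omega \cdot (\zeta \circ \alpha^\vee)^{-1} : \Qp^\times \to k^\times.
\end{equation*}

Fix $\alpha \in \Delta_L^\perp$.
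Let $u_x$ and $s=s_\alpha$ be the images of $\mat{1}{x}{0}{1}$ and $\mat{0}{-1}{1}{0}$ under a root homomorphism $\SL_2 \to G$ for $\alpha$.
We have
\begin{equation} \label{conj}
sls^{-1}=l\,\alpha^\vee(\alpha(l))^{-1} \qquad (l \in L).
\end{equation}
Indeed both sides are homomorphisms in $l$.
They agree on $S$, and on the groups $U_{\pm\beta}$ for $\beta \in \Delta_L$, since these commute with $U_{\pm\alpha}$.
These subgroups generate $L$.

\begin{lemm} \label{lemm:central}
If $\theta_\alpha=1$, then $\tau(\alpha) \cong \tau$.
If $\theta_\alpha \neq 1$, then the central character of $\tau(\alpha)$ differs from that of $\tau$, and from that of $\tau(\beta)$ for all $\beta \in \Delta_L^\perp \setminus \{\alpha\}$.
\end{lemm}

\begin{proof}
By \eqref{conj}, $\tau(\alpha)=\tau \otimes (\theta_\alpha \circ \alpha)$.
So $\lambda_\alpha(t)$ acts on $\tau(\alpha)$ by $\theta_\alpha(t)\zeta(\lambda_\alpha(t))$, while it acts on $\tau$ and on $\tau(\beta)$ by $\zeta(\lambda_\alpha(t))$.
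\end{proof}

The case $\theta_\alpha=1$ is the one that central characters cannot decide.
For $\sigma=\tau$, let
\begin{equation*}
\partial_\alpha : \Ext^1_P(\pib,\tau) \to \Hom_L(\Hh_1(N,\pi_\alpha),\tau)
\end{equation*}
be the component of $\partial$ indexed by $\alpha$.

\begin{prop} \label{prop:nongeneric}
Suppose $\theta_\alpha=1$.
\begin{enumerate}
\item If $p=2$, the image of $\partial$ contains the summand $\Hom_L(\Hh_1(N,\pi_\alpha),\tau)$.
\item If $p \neq 2$, then $\partial_\alpha=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f \in \pib$, define $f_\alpha : \Qp \to \tau$ by $f_\alpha(x) \coloneqq f(su_x)$.
This function determines $f$ on $PsP=PsU_\alpha$, and $f \mapsto f_\alpha$ identifies $\pi_\alpha$ with $\Cc(\Qp,\tau)$.
Since $sK_ss^{-1} \subseteq N$, the group $N$ acts on $f_\alpha$ by translation through $N/K_s \cong \Qp$.
By \eqref{conj} and the hypothesis $\zeta \circ \alpha^\vee=\omega$, we have
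\begin{equation} \label{action}
(lf)_\alpha(x)=\omega(\alpha(l))^{-1}\,\tau(l)f_\alpha(\alpha(l)^{-1}x) \qquad (l \in L).
\end{equation}
The identity $\mat{0}{-1}{1}{x}=\mat{1/x}{-1}{0}{x}\mat{1}{0}{1/x}{1}$ and the smoothness of $f$ give
\begin{equation} \label{infinity}
f_\alpha(x)=\omega(x)^{-1}f(1) \qquad \text{for } |x|_p \text{ large}.
\end{equation}

We prove (i).
Here $\omega=1$.
By \eqref{action} and \eqref{infinity}, $f \mapsto f_\alpha-f(1)$ is a $P$-equivariant map $\pib \to \pi_\alpha$.
It is the identity on $\pi_\alpha$ and zero on the other $\pi_\beta$, so it induces the projection of $\Hh_1(N,\pib)$ onto $\Hh_1(N,\pi_\alpha)$.
As $(\pi_\alpha)_N=0$, the map $\partial$ of \eqref{five} is bijective for $V=\pi_\alpha$.
Pulling extensions back from $\pi_\alpha$ to $\pib$ gives the result.

We prove (ii).
For $t \in \Qp^\times$, put $d_t \coloneqq \zeta(\lambda_\alpha(t))^{-1}\lambda_\alpha(t) \in k[L]$.
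These operators commute with each other, act trivially on $\tau$, and satisfy $d_tu_x=u_{tx}d_t$.
For $\beta \in \Delta \setminus \Delta_L$ other than $\alpha$, we have $Ps_\beta P=Ps_\beta U_\beta L$, and $\lambda_\alpha(t)$ commutes with $s_\beta$, $U_\beta$ and $L$.
Hence for $f \in \pib$, the functions $d_tf$ and $f$ agree outside $PsP$.
Put $a \coloneqq 1+p$.
For $t \in \{p,a\}$, formula \eqref{action} reads $(d_tf)_\alpha(x)=f_\alpha(x/t)$.

Let $v \in \tau$ and choose $f \in \pib$ with $f(1)=v$.
By \eqref{infinity}, after adding an element of $\pi_\alpha$ we may suppose that $f_\alpha(x)$ equals $\omega(x)^{-1}v$ for $x \notin \Zp$ and $0$ for $x \in \Zp$.
Setting $h \coloneqq \one_{p\Zp}v \in \pi_\alpha$, we find
\begin{equation*}
(d_a-1)f=0, \qquad (d_p-1)f=\omega^{-1}\one_{\Zp^\times}v=-\sum_{j=1}^{p-1} j^{-1}u_jh.
\end{equation*}

Let $0 \to \tau \to E \to \pib \to 0$ be an extension of representations of $P$, and let $\tilde{f},\tilde{h} \in E$ lift $f,h$.
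Since $(d_a-1)\tilde{f} \in \tau$, we have
\begin{equation*}
(d_a-1)(d_p-1)\tilde{f}=(d_p-1)(d_a-1)\tilde{f}=0.
\end{equation*}
So $d_a$ fixes one lift of $(d_p-1)f$.
It then fixes every lift, and therefore it fixes $\sum_j j^{-1}u_j\tilde{h}$.
On the other hand, $h$ is fixed by $d_a$ and by $u_p$, so
\begin{equation*}
d_a\tilde{h}=\tilde{h}+c, \qquad u_p\tilde{h}=\tilde{h}+\kappa \qquad \text{with } c,\kappa \in \tau.
\end{equation*}
Then $d_au_j\tilde{h}=u_ju_p^jd_a\tilde{h}=u_j\tilde{h}+j\kappa+c$, and we obtain
\begin{equation*}
0=(d_a-1)\sum_{j=1}^{p-1} j^{-1}u_j\tilde{h}=(p-1)\kappa+\Bigl(\sum_{j=1}^{p-1} j^{-1}\Bigr)c=-\kappa,
\end{equation*}
because the elements of $\Fp^\times$ sum to zero for odd $p$.
By \eqref{connecting}, $\partial_\alpha(E)$ kills $[u_p|\one_{p\Zp}v]$.
By Lemma \ref{lemm:functions} (ii) and the proof of Proposition \ref{prop:cells} (iii), these classes exhaust $\Hh_1(N,\pi_\alpha)$ as $v$ varies.
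\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:split}]
Take $\tau=\sigma'$ and put
\begin{equation*}
\Sigma \coloneqq \{\alpha \in \Delta_L^\perp \mid \tau(\alpha) \cong \sigma\}=\{\alpha \in \Delta_L^\perp \mid \sigma' \cong \sigma(\alpha)\}.
\end{equation*}
By \eqref{main} and \eqref{cusp}, the map $i$ is injective, its cokernel is the image of $\partial$, and the target of $\partial$ is a direct sum of lines indexed by $\Sigma$.
There are three cases.

If $\Sigma$ is empty, then $i$ is bijective.

If $\sigma \not\cong \tau$ and $\alpha \in \Sigma$, then Lemma \ref{lemm:central} shows that $\theta_\alpha \neq 1$, that $\Sigma=\{\alpha\}$, and that $\tau$ and $\sigma$ have distinct central characters.
A central element of $L$ acts on $\Ext^n_{k[L]}(\tau,\sigma)$ in the same way through either argument, so these groups vanish for all $n$.
Hence the source of $i$ is zero and $\partial$ is an isomorphism onto a line.

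If $\sigma \cong \tau$, then $\Sigma=\{\alpha \in \Delta_L^\perp \mid \theta_\alpha=1\}$ by Lemma \ref{lemm:central}.
By Proposition \ref{prop:nongeneric}, $\partial$ is zero if $p \neq 2$ and surjective if $p=2$.

This proves (i) and (ii).
When $p=2$, the map $\partial$ is surjective in all three cases and $\sigma(\alpha)=\sigma^{s_\alpha}$, which proves (iii).
\end{proof}

\subsection{Admissibility} \label{ssec:ladm}

Suppose, as in \cite{Hau18}, that $A$ is local Artinian with residue field $k$.
An extension between admissible representations is admissible, by left exactness of invariants.
So for admissible representations, all the groups $\Ext^1$ above may be computed in the admissible category.

Theorem 5.2.4 of \cite{Hau18} is Theorem \ref{theo:F} in the category of locally admissible representations, that is, of those whose finitely generated subrepresentations are admissible (\cite[§~2.2]{Em1}).
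Induction preserves local admissibility (\cite[Proposition 4.1.7]{Em1}).
By the following converse, the bijection of Theorem \ref{theo:F} restricts to a bijection between the classes of locally admissible extensions.

\begin{lemm}
Let $E$ be an extension between two locally admissible representations of $L$.
If $\Ind_P^G E$ is locally admissible, then so is $E$.
\end{lemm}

\begin{proof}
Choose a compact open subgroup $N_0 \subseteq N^-$ and a central element $z \in L$ such that the groups $z^nN_0z^{-n}$ form a basis of neighbourhoods of $1$ in $N^-$.
The Noetherian ring $A[z^{\pm1}]$ acts locally finitely on locally admissible representations, hence on $E$.
So for $v \in E$, the $A$-module $M \coloneqq A[z^{\pm1}]v$ is finitely generated.
We must show that $E_1 \coloneqq A[L]v$ is admissible.

View $\Cc(N^-,E)$ as the space of functions in $\Ind_P^G E$ supported on $PN^-$.
The $G$-subrepresentation $\Pi$ generated by $\one_{N_0}M$ is finitely generated, hence admissible.
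It contains $z^n(\one_{N_0}M)=\one_{z^nN_0z^{-n}}M$ for all $n$.
Translating successively by $N^-$, by $L$ and by $G$, we see that it contains $\Cc(N^-,M)$, then $\Cc(N^-,E_1)$, then $\Ind_P^G E_1$.
So $\Ind_P^G E_1$ is admissible.
For a compact open subgroup $G_0 \subseteq G$, its $G_0$-invariant functions supported on $PG_0$ form a copy of $E_1^{P \cap G_0}$, which is therefore finitely generated.
As $G_0$ shrinks, the images of $P \cap G_0$ in $L$ form a basis of neighbourhoods of $1$, so $E_1$ is admissible.
\end{proof}

\end{document}
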